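\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hd}[1]{\par\bigskip\noindent{\bf #1.}\ }
\newcommand{\rk}[1]{\par\medskip\noindent{\em #1}.\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Painlev\'e Analysis and All Meromorphic Solutions}
\bigskip
\centerline{\Large\bf of a Modified Boussinesq Equation}
\vspace{.5in}

\begin{center}
\begin{minipage}{4.7in}
{\bf ABSTRACT}\hspace{.2in}We determine every solution of
$u_{tt}=(u_{xx}-u^3)_{xx}$ that is meromorphic for all complex $x$ and for
$t$ in some disc. Each one is an elliptic travelling wave, possibly
degenerate, or is linear in $x$. No ansatz or growth condition is assumed.
The result holds for every cubic nonlinearity, even if finite branching is
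allowed. For polynomial nonlinearities of higher degree the only meromorphic
solutions are $at+b$. In particular there is no two-soliton solution of
Hirota type. We also solve the equations of the truncated Painlev\'e
expansion completely.
\end{minipage}
\end{center}
\vspace{.3in}

Soliton equations have very many meromorphic solutions. The Painlev\'e test
of Weiss, Tabor and Carnevale (WTC) \cite{wtc} detects this at the level of
formal series. Domrin \cite{dom} proved a global form of it: for a large
class of integrable equations, every local holomorphic solution extends
meromorphically to a strip $\C\times D$, where $x\in\C$ and $t$ lies in a
disc $D$. The classical Boussinesq equation has this property (see
\cite[Sec.~VI]{dss} and the references there).

An equation that fails the test may keep a few meromorphic solutions, and
truncated expansions find some of them \cite{ct}. Proving that a list of such
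solutions is complete is harder. Eremenko \cite{er} did so for the travelling
waves of the Kuramoto--Sivashinsky equation. Later work treats various second
order equations \cite{yuan} and the travelling waves of the complex
Ginzburg--Landau equations \cite{cmnw}. All these are theorems about ordinary
differential equations, so the dependence on $t$ is prescribed in advance.

Here we prove a completeness theorem for a partial differential equation
itself, namely
\be
u_{tt}=W_{xx},\qquad W=u_{xx}+P(u), \label{gen}
\ee
where $P$ is a complex polynomial of degree $d\ge3$. If $d=3$, an affine
change of $u$ over $\C$ gives
\be
u_{tt}=(u_{xx}-2u^3+\kappa u)_{xx}. \label{mb}
\ee
The case $\kappa=0$ covers Paldor's model of waves on a density front
\cite{pal} and the equation $u_{tt}=(u_{xx}-u^3)_{xx}$ studied by Liu
\cite{liu}. Solutions of the latter are $\sqrt2$ times ours.

Liu's paper is the closest to this one. He found the resonances $-1,3,4,4$,
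showed that the compatibility conditions reduce to the inviscid Burgers
equation, and obtained trigonometric travelling waves by truncation. He left
one case of the truncation equations unsolved, and he expected Hirota's
method to give a two-soliton solution. Symmetry reductions of (\ref{gen})
were later studied by Gandarias and Bruz\'on \cite{gb}, and more travelling
waves of the cubic equation are given in \cite{li}. We know of no earlier
classification that does not start from a reduction or an ansatz.

Let $\wp$ and $\zeta$ be the Weierstrass functions with invariants $g_2,g_3$,
degenerate cases included.

\hd{Theorem}{\em Let $D\subset\C$ be any disc. The solutions of (\ref{mb})
that are meromorphic on $\C\times D$ are exactly the following:
\begin{align}
u&=\pm\frac12\,\frac{\wp'(x-ct-x_0)-q}{\wp(x-ct-x_0)-p}, \label{s1}\\
 &\qquad\mbox{where } p=\tfrac16(\kappa-c^2),\quad g_3=4p^3-g_2p-q^2;
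 \nonumber\\[1mm]
u&=\alpha(t)\bigl(x-x_0+b\,\zeta(t-t_0)\bigr)+b\,\alpha'(t), \label{s2}\\
 &\qquad\mbox{where } \alpha^2=-\tfrac16\wp(t-t_0),\quad g_2\ne0,\quad g_3=0;
 \nonumber\\[1mm]
u&=\pm\frac{i\,(x-x_0)}{\sqrt6\,(t-t_0)}+b\,(t-t_0)^2; \label{s3}\\[1mm]
u&=at+b. \label{s4}
\end{align}
Here $a,b,c,q,g_2,x_0,t_0$ are complex constants. If $d\ge4$, the solutions
of (\ref{gen}) that are meromorphic on $\C\times D$ are exactly the functions
(\ref{s4}).}

\bigskip
The new assertion is that the list is complete. Formula (\ref{s1}) is the
classical integral of the anharmonic oscillator, and (\ref{s2})--(\ref{s4})
come from the invariant subspace spanned by $1$ and $x$, a standard device
\cite{gs}.

To explain the proof, write (\ref{gen}) locally as the system $u_t=h_x$,
$h_t=W_x$, and form the Jacobian
\be
J=u_th_x-u_xh_t=u_t^2-u_xW_x. \label{J}
\ee
We shall see that the poles of $u$ move on straight lines, and that $J$ is
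holomorphic and vanishes on these lines. A growth estimate then shows that
$J$ is too small to have so many zeros. So $J\equiv0$, and this forces $u$ to
be a travelling wave.

We begin with the Painlev\'e analysis, in the Kruskal gauge.

\hd{Lemma 1}{\em Let $u$ be a meromorphic solution of (\ref{gen}) near a
point where its polar set is a single smooth curve $x=\psi(t)$. Then $d=3$.
In the normalization (\ref{mb}), $\psi'=c$ is constant and, with
$\xi=x-\psi(t)$,
\be
u=\epsilon\Bigl(\frac1\xi+\frac{\kappa-c^2}6\,\xi\Bigr)+O(\xi^2),
\qquad \epsilon=\pm1. \label{lau}
\ee
Moreover $J$ is holomorphic near the curve and vanishes on it.}

\rk{Proof}Let the pole have order $m$. Then $u_{xxxx}$ and $P(u)_{xx}$ have
poles of order $m+4$ and $dm+2$, while $u_{tt}$ has a pole of order at most
$m+2$. Hence $(d-1)m=2$, so $d=3$ and $m=1$. The residue satisfies
$2\epsilon-2\epsilon^3=0$. Since (\ref{mb}) and $J$ are invariant under
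$u\to-u$, we may write
$$
u=\xi^{-1}+a_0(t)+a_1(t)\xi+a_2(t)\xi^2+a_3(t)\xi^3+\cdots.
$$
Let a dot denote the $t$-derivative at fixed $\xi$, so that
$u_t=\dot u-\psi'u_x$. With $G=W-\psi'^2u$ the equation becomes
\be
G_{xx}=\ddot u-2\psi'\dot u_x-\psi''u_x. \label{G}
\ee
The right side is $\psi''\xi^{-2}$ plus a holomorphic function. The second
derivative of a Laurent series has no term in $\xi^{-2}$. Therefore
$\psi''=0$, and $G$ has no pole.

The coefficient of $\xi^{-2}$ in $G$ is $-6a_0$, so $a_0=0$. Then
$$
G=(\kappa-c^2-6a_1)\,\xi^{-1}-4a_2+a_1(\kappa-c^2-6a_1)\,\xi+O(\xi^2).
$$
This gives (\ref{lau}), and with it $G_x=O(\xi)$ and
$\dot u,\ddot u=O(\xi^2)$. Now (\ref{G}) reads $(G_x+2c\dot u)_x=\ddot u$.
Integrating from $\xi=0$ we get
\be
G_x+2c\dot u=O(\xi^3). \label{G3}
\ee
Since $u_x=O(\xi^{-2})$,
$$
J=(\dot u-cu_x)^2-u_x(G_x+c^2u_x)=\dot u^2-u_x(G_x+2c\dot u)=O(\xi).
$$
\fin

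\rk{Remark}The condition $\psi''=0$ is Liu's compatibility condition in this
gauge. The functions $a_2(t)$ and $a_3(t)$ remain arbitrary in the formal
series. Thus the finiteness of the set of Laurent series, on which the method
of \cite{er} rests, fails here.

\bigskip
Now let $u$ be a meromorphic solution of (\ref{gen}) on $\C\times D$. Its
polar set is a locally finite union of irreducible curves. Those of the form
$\C\times\{t_0\}$ occur for a discrete set of $t_0$. By the identity theorem
it suffices to identify $u$ over a smaller disc, so we assume that there are
none. Every other component is a graph $x=\psi(t)$ near a generic point. By
Lemma 1 it is a line
$$
x=\psi_j(t)=x_j+c_jt,\qquad t\in D,
$$
along which $u$ has a constant residue $\epsilon_j=\pm1$. If $d\ge4$ there
are no such lines.

A meromorphic function of two variables has no isolated poles, so the points
where lines cross need no separate treatment. In particular, $J$ is
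holomorphic on $\C\times D$ and vanishes on every polar line.

Let $(x_*,t_*)$ be a point where $u$ is holomorphic. To {\em normalize} at
this point means to replace $u$ by
$\lambda u(x_*+\lambda x,t_*+\lambda^2t)$ with a small $\lambda>0$. This
replaces $P(u)$ by $\lambda^3P(u/\lambda)$, preserves the form (\ref{mb}) and
the residues, and multiplies $J$ by $\lambda^6$. After normalizing, we may
assume that $D=\{|t|<2\}$ and that $u$ is holomorphic for $|x|<2$, $|t|<2$.
Then
\be
|\psi_j(t)|\ge2\quad(|t|<2),\qquad |c_j|\le\tfrac12|x_j|, \label{cj}
\ee
the second inequality because $\psi_j$ has no zero in $D$. Let $n(r)$ be the
number of lines with $|x_j|\le r$. It is finite.

The next lemma bounds $u$ in terms of the number of its poles. It plays the
role that Clunie's lemma plays for ordinary differential equations
\cite{laine}. The letter $C$ denotes constants that depend only on the
normalized $u$ and $P$.

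\hd{Lemma 2}{\em Let $u$ be normalized, $r\ge1$ and $0<\delta\le1$. Put
$$
n=n(r+3\delta),\qquad \Lambda=\frac{(n+1)r}\delta,\qquad
\rho=\frac\delta{4r},
$$
$$
S=\sum_{|x_j|\le r+3\delta}\frac{\epsilon_j}{x-\psi_j(t)},\qquad H=u-S.
$$
Then $H$ is holomorphic and $|H|\le C\Lambda^4$ for $|x|\le r+\delta$,
$|t|\le\rho/2$.}

\rk{Proof}For $|t|\le\rho$, a line omitted from $S$ satisfies
$$
|\psi_j(t)|\ge|x_j|(1-\rho/2)>r+3\delta-2r\rho>r+2\delta,
$$
by (\ref{cj}) and $r+3\delta\le4r$. So $H$ is holomorphic near each of the
closed bidiscs
$$
B_\theta=\{|x|\le r+(1+\theta)\delta,\ |t|\le(1+\theta)\rho/2\},
\qquad 0\le\theta\le1.
$$
Put $\mu(\theta)=1+\max_{B_\theta}|H|$. Fix $0\le\theta<\theta'\le1$, let
$\eta=\theta'-\theta$ and $L=\Lambda/\eta\ge1$, and fix $t$ with
$|t|\le(1+\theta)\rho/2$.

We first choose a contour that avoids the $n$ poles $\psi_j(t)$ of $S$. The
interval of length $\eta\delta/2$ starting at $r+(1+\theta)\delta$ contains a
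number $s$ at distance at least $\eta\delta/(4n+4)$ from all the
$|\psi_j(t)|$. There is also a ray from $0$ that makes an angle at least
$\pi/(n+1)$ with every $\psi_j(t)$. By (\ref{cj}), its distance from these
points is at least $1/(n+1)$. Let $\Gamma$ consist of the circle $|x|=s$ and
its radius along this ray. Then $|x-\psi_j(t)|\ge1/(4L)$ on $\Gamma$, and
each point of $\Gamma$ is joined to $0$ within $\Gamma$ by a path of length
at most $CL$.

Since $n\le L$ and $|c_j|\le2r\le2L$, we have on $\Gamma$
$$
|S|\le CL^2,\qquad |S_{xx}|+|S_{tt}|\le CL^6.
$$
Cauchy's estimates in $B_{\theta'}$ give
$|H_{xx}|+|H_{tt}|\le CL^2\mu(\theta')$ there. Hence
$$
|u_{xx}|+|u_{tt}|\le CL^6\mu(\theta')\quad\mbox{on }\Gamma.
$$
Integrate $W_{xx}=u_{tt}$ twice along $\Gamma$ from $x=0$, where $W$ and
$W_x$ are bounded for $|t|\le1$. This bounds $W$, and therefore
$P(u)=W-u_{xx}$, by $CL^8\mu(\theta')$ on $\Gamma$. Because $d\ge3$, we have
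$|u|^3\le C(1+|P(u)|)$. So $|H|^3\le CL^8\mu(\theta')$ on $|x|=s$, and by the
maximum principle also for $|x|\le s$. As $t$ was arbitrary,
$$
\mu(\theta)^3\le C\Lambda^8(\theta'-\theta)^{-8}\mu(\theta').
$$

Apply this to consecutive values $\theta_k=1-2^{-k}$. After $k$ steps,
$$
\log\mu(0)\le\sum_{l=1}^k3^{-l}\bigl(\log C+8\log\Lambda+8l\log2\bigr)
+3^{-k}\log\mu(1).
$$
Letting $k\to\infty$ gives $\log\mu(0)\le C+4\log\Lambda$.\fin

We now compare the size of $J$ with the number of its zeros. This use of an
auxiliary function is familiar from Nevanlinna theory \cite{hay,laine}.

\hd{Lemma 3}{\em If $u$ solves (\ref{mb}) and has infinitely many polar
lines, then $J\equiv0$.}

\rk{Proof}Suppose that $J\not\equiv0$. The lines cross at only countably many
times. So we can normalize in such a way that $J(0,0)\ne0$ and the $x_j$ are
distinct.

With the notation of Lemma 2, choose $s\in[r,r+\delta/2]$ at distance at
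least $\delta/(4n+4)$ from the $n$ numbers $|x_j|$ that occur in $S$. At
$t=0$ and $|x|=s$, estimate the derivatives of $S$ directly and those of $H$
by Lemma 2 and Cauchy's estimates. This gives
$$
|u|\le C\Lambda^4,\qquad |u_x|+|u_t|\le C\Lambda^5,\qquad
|u_{xxx}|\le C\Lambda^7.
$$
Since $J=u_t^2-u_xu_{xxx}+(6u^2-\kappa)u_x^2$, we get
$|J(x,0)|\le C\Lambda^{18}$ on this circle, and hence for $|x|\le r$. The
entire function $J(x,0)$ vanishes at every $x_j$. Jensen's formula therefore
yields
\be
N(r):=\int_0^r\frac{n(y)}y\,dy\le C+18\log\Lambda. \label{jen}
\ee

As $n(r)$ is unbounded, $N(r)/\log r\to\infty$. Borel's lemma
\cite[Lemma 2.4]{hay} says that a continuous increasing function $N\ge1$
satisfies $N(r+1/N(r))\le2N(r)$ outside a set of finite length. Take a large
$r$ with this property, and put $\delta=1/(4N(r))$. Then
$$
2N(r)\ge N(r+4\delta)\ge\frac\delta{2r}\,n(r+3\delta).
$$
So $n\le16rN(r)^2$ and $\Lambda\le Cr^2N(r)^3$. Now (\ref{jen}) gives
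$$
N(r)\le C+36\log r+54\log N(r)
$$
for arbitrarily large $r$. This contradicts $N(r)/\log r\to\infty$.\fin

The equation $J=0$ will lead to the inviscid Burgers equation together with a
third order constraint. The next lemma solves such a pair.

\hd{Lemma 4}{\em Let $f$ be holomorphic near a point where $f_x\ne0$, and let
$w=f_t/f_x$. Suppose that
$$
w_t=ww_x,\qquad f_{xxx}=R(f,w)\,f_x,
$$
where $R$ is a polynomial and $R(f,w)\ne0$ at the point. Then $w$ is
constant.}

\rk{Proof}Use the hodograph variables, writing $x=X(f,t)$. Then $X_t=-w$ and
$X_{tt}=-(w_t-ww_x)=0$. So $X=X_0(f)+\gamma(f)t$ and $w=-\gamma(f)$. The
second equation becomes
$$
3X_{ff}^2-X_fX_{fff}=R(f,-\gamma)\,X_f^4.
$$
Both sides are polynomials in $t$, and the left side has degree at most two.
The coefficient of $t^4$ gives $R(f,-\gamma)\,\gamma'^4=0$, so
$\gamma'=0$.\fin

We can now find all the solutions.

\rk{Proof of the Theorem}Suppose first that there are finitely many polar
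lines, or none. Then
$$
H=u-\sum_j\frac{\epsilon_j}{x-\psi_j(t)}
$$
is holomorphic on $\C\times D$. Given $t_*\in D$, normalize at some point
$(x_*,t_*)$ and use Lemma 2 with $\delta=1$ and $r\to\infty$. It shows that
$H(x,t_*)=O(|x|^4)$. Hence $H$ is a polynomial in $x$ whose coefficients are
holomorphic in $t$.

If this polynomial has degree $e\ge1$, then $P(u)_{xx}$ has exact degree
$de-2$ at $x=\infty$, while $u_{tt}-u_{xxxx}=O(x^e)$. So $(d-1)e\le2$. For
$d\ge4$ there are no polar lines, so $u$ depends on $t$ alone and
$u_{tt}=0$. This settles the case $d\ge4$.

For (\ref{mb}) we have $H=\alpha(t)x+\beta(t)$. The terms in $x^1$ and $x^0$
of the expansion of (\ref{mb}) at $x=\infty$ give
\be
\alpha''=-12\alpha^3,\qquad \beta''=-12\alpha^2\beta. \label{ab}
\ee
We distinguish two cases.

\medskip
{\em (i) There is no polar line.} Then $u=\alpha x+\beta$, and (\ref{ab}) is
equivalent to (\ref{mb}). If $\alpha=0$ we get (\ref{s4}). Otherwise $\alpha$
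is not constant and $\alpha'^2+6\alpha^4=E$ is a constant.

If $E=0$, then $\alpha=\pm i/(\sqrt6\,(t-t_0))$, and $\beta$ is a combination
of $(t-t_0)^{-1}$ and $(t-t_0)^2$. This is (\ref{s3}).

If $E\ne0$, the first integral is equivalent to $y'^2=4y^3-24Ey$ for
$y=-6\alpha^2$. Thus $y=\wp(t-t_0)$ with $g_2=24E$ and $g_3=0$. The zeros and
poles of this function are double, so $\alpha$ is meromorphic. Now
$\alpha''=2\wp\alpha$ and $\wp'\alpha=2\wp\alpha'$. It follows that $\alpha$
and $\alpha'+\zeta\alpha$ both solve $\beta''=2\wp\beta$. Their Wronskian is
$\wp\alpha^2-\alpha'^2=-E\ne0$. This gives (\ref{s2}).

\medskip
{\em (ii) There is at least one polar line.} We claim that $J\equiv0$. For
infinitely many lines this is Lemma 3. For finitely many, compare the
coefficients of $\xi^0$ and $\xi^1$ on the first line with (\ref{lau}):
\begin{align}
\alpha\psi_1+\beta+\sum_{j\ne1}\frac{\epsilon_j}{\psi_1-\psi_j}&=0,
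\label{c0}\\
\alpha-\sum_{j\ne1}\frac{\epsilon_j}{(\psi_1-\psi_j)^2}
&=\epsilon_1\frac{\kappa-c_1^2}6. \label{c1}
\end{align}
Each $\psi_1-\psi_j$ is a nonzero affine function of $t$. By (\ref{c1}),
$\alpha$ is a rational function, bounded at infinity, all of whose poles are
double. But $\alpha''=-12\alpha^3$ admits no double pole. So $\alpha$ is
constant, and hence zero. Then $\beta''=0$, and $\beta$ is bounded at
infinity by (\ref{c0}), so $\beta$ is constant. Consequently $J\to0$ as
$x\to\infty$, and $J\equiv0$ by Liouville's theorem. The claim is proved.

Put $w=u_t/u_x$. The identity $J\equiv0$ says that $W_x=w^2u_x$, that is,
$$
u_{xxx}=(w^2+6u^2-\kappa)\,u_x.
$$
Differentiating $u_t=wu_x$ and $W_x=w^2u_x$, we find
$$
u_{tt}=(w_t+ww_x)u_x+w^2u_{xx},\qquad W_{xx}=2ww_xu_x+w^2u_{xx}.
$$
Hence $w_t=ww_x$. On approaching a generic point of a polar line of speed
$c$, we have $w\to-c$ and $u,u_x\to\infty$. So Lemma 4 applies to $f=u$ at a
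nearby point, and $w\equiv-c$. Thus $u=U(\xi)$ with $\xi=x-ct-x_0$, where $U$
has a pole at $0$. Changing the sign of $u$ if necessary, we take the residue
to be $-1$.

Now $\dot u=0$, so $G$ is constant by (\ref{G}) and (\ref{G3}). Call it $2q$.
Then $U''=2U^3-6pU+2q$ with $p=(\kappa-c^2)/6$, and so
\be
U'^2=U^4-6pU^2+4qU+g_2-3p^2 \label{quart}
\ee
for some constant $g_2$. The function $Y=1/U$ solves the regular initial
value problem $Y'=-(1-6pY^2+\cdots)^{1/2}$, $Y(0)=0$. Hence (\ref{quart}) has
only one solution with residue $-1$ at $0$.

It remains to identify this solution. Choose $g_3$ as in (\ref{s1}), and put
$y=\wp-p$ and $V=(\wp'-q)/(2y)$. Substituting $\wp'=q+2Vy$ into
$\wp'^2=4\wp^3-g_2\wp-g_3$ and $\wp''=6\wp^2-g_2/2$ gives
$$
y^2+(3p-V^2)y+3p^2-\tfrac14g_2-qV=0,\qquad V'=2y+3p-V^2.
$$
So $V'^2$ is the discriminant of this quadratic in $y$, which says that $V$
satisfies (\ref{quart}). As $V$ has residue $-1$ at $0$, we conclude that
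$U=V$. Conversely, differentiating (\ref{quart}) shows that every function
(\ref{s1}) solves (\ref{mb}).\fin

\rk{Remark}The full travelling wave reduction is $U''=2U^3-6pU+2q+A\xi$,
which is described as integrable in \cite{liu}. By the Theorem and its proof,
it has no solution meromorphic on $\C$ when $A\ne0$.

\bigskip
Allowing finitely many branches does not enlarge the list. The following
statement covers, in particular, all algebraic solutions.

\hd{Corollary}{\em Suppose that a local holomorphic solution $u$ of
(\ref{mb}) is a root of a nonzero polynomial whose coefficients are
meromorphic on $\C\times D$. Then $u$ is one of (\ref{s1})--(\ref{s4}).}

\rk{Proof}Take the polynomial monic and irreducible. Let $Z$ consist of the
poles of its coefficients and the zeros of its discriminant. Pass to a
smaller disc over which $Z$ has no component $\C\times\{t_0\}$. Near a
generic point, $Z$ is a curve $\xi=x-\psi(t)=0$. There each continuation of
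$u$ is a Laurent series in a root of $\xi$, with finitely many negative
powers.

If the leading exponent is negative, the balance in Lemma 1 shows that the
leading term is $\pm\xi^{-1}$. Suppose that a non-integer exponent occurs,
and let $\nu$ be the least one. The coefficient of $\xi^{\nu-4}$ in
(\ref{mb}) gives
$$
(\nu+2)(\nu-2)(\nu-3)^2=0\qquad\mbox{or}\qquad\nu(\nu-1)(\nu-2)(\nu-3)=0,
$$
according as the leading exponent is negative or not. Both are impossible. So
no continuation of $u$ branches around a generic point of $Z$.

Since $\C\times D$ is simply connected, conjugates of small loops around such
points generate the fundamental group of the complement of $Z$. Hence $u$ is
single valued. Its product with a local common denominator of the
coefficients is locally bounded, so $u$ is meromorphic by Riemann's extension
theorem. The Theorem now applies.\fin

We turn to the truncated expansion for $\kappa=0$,
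$$
u=\frac{\phi_x}\phi+u_1,\qquad u_1=-\frac v2,\qquad
v=\frac{\phi_{xx}}{\phi_x},\qquad w=\frac{\phi_t}{\phi_x}.
$$
Liu \cite{liu} reduced the conditions on $\phi$ to
\be
v_x=\tfrac12v^2+w^2,\qquad w_t=ww_x,\qquad v_t=w_{xx}+(vw)_x, \label{tr}
\ee
the last equation being $\phi_{xxt}=\phi_{txx}$. He solved the case of
constant $w$ and outlined a procedure for the remaining case. That case is
empty, even locally.

\hd{Proposition}{\em For every local holomorphic solution of (\ref{tr}), $w$
is a constant $b$. Both $u$ and $u_1$ are then functions of $x+bt$ that
satisfy $U'=-U^2-b^2/2$.}

\rk{Proof}Let $\sigma=v_x-v^2/2$. The third equation of (\ref{tr}) gives
$$
\sigma_t=w_{xxx}+2w_x\sigma+w\sigma_x.
$$
The first two give $\sigma=w^2$ and $\sigma_t=w\sigma_x$. Hence
$w_{xxx}=-2w^2w_x$, an equation which appears in integrated form in
\cite{liu}. If $w_x\not\equiv0$, apply Lemma 4 to $f=w$ and $R=-2w^2$ at a
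point where $ww_x\ne0$. It makes $w$ constant, a contradiction. So
$w_x=w_t=0$ and $\phi=\phi(x+bt)$.

The Riccati equation for $u_1$ is the first equation of (\ref{tr}). The one
for $u$ follows, because $y=\phi_x/\phi$ satisfies $y_x=-2u_1y-y^2$.\fin

Thus the B\"acklund transformation obtained by truncation only permutes the
solutions of one Riccati equation. Three remarks close the paper.

\begin{enumerate}
\item Soliton solutions of Hirota type are quotients of polynomials in $x$,
$t$ and exponentials of linear forms. They are meromorphic on $\C^2$, so they
belong to the list. The two-soliton solution expected in \cite{liu} therefore
does not exist in this form, whichever bilinearization is used. The same
holds for breathers and rational rogue waves of this form.

\item The $x$-plane in the Theorem cannot be replaced by a half-plane. Take
$\kappa=0$, distinct $k_1,k_2>0$ and $E_j=\exp(k_jx+k_j^2t)$. The two-soliton
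series $u=E_1+E_2+\sum_{l+m\ge2}b_{lm}E_1^lE_2^m$ solves (\ref{mb}) formally
when
$$
b_{lm}=\frac{2K^2}{K^4-\Omega^2}\,[u^3]_{lm},\qquad
K=lk_1+mk_2,\quad\Omega=lk_1^2+mk_2^2,
$$
where $[u^3]_{lm}$ is the corresponding coefficient of $u^3$. For $l+m\ge2$
we have $0<\Omega<K^2$ and $\Omega\le K\max(k_1,k_2)$, so the fraction is
bounded by a constant $B$. The series is then majorized by the small analytic
root $A$ of $A=E_1+E_2+BA^3$. Hence it converges for $t\in D$ and
$\mathrm{Re}\,x$ sufficiently negative.

The sum is nonzero and decays as $x\to-\infty$, so it is not linear in $x$.
It is not a travelling wave either, because $E_1,E_2$ are local coordinates
and $u_t+cu_x$ begins with $\sum_jk_j(k_j+c)E_j\ne0$. By the Corollary, it
has no meromorphic or algebroid continuation to a strip.

\item For $d\ge4$ the solitary waves of (\ref{gen}) have algebraic branch
points, so the Corollary does not extend as it stands. We have not classified
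the finitely branched solutions in that case.
\end{enumerate}

\end{document}
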